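\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Supersingular genus-four curves]
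{Supersingular genus-four curves \\ over fields of characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Weil polynomials of the supersingular genus-$4$ curves over
$\GF_{3^d}$ for all sufficiently large $d$. When $d$ is even, exactly $121$ of
the $165$ isogeny classes of supersingular abelian fourfolds contain a
Jacobian; when $d$ is odd, exactly $45$ of the $51$ classes do. The remaining
classes contain no Jacobian for any $d$. The proof attaches a polarized
superspecial fourfold to each curve, and computes the monodromy of four
two-dimensional families of curves.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

The Jacobian of a supersingular genus-$4$ curve in characteristic~$3$ is
canonically isogenous to one of a small number of polarized superspecial
fourfolds. We study the curves attached to these fourfolds, and we ask which
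twists of the fourfolds come from curves over a given finite field. When the
fourfold has an elliptic factor the curve is a triple cover of an elliptic
curve, and we give equations for all of the covers that arise.

Our aim is to decide which supersingular isogeny classes contain Jacobians.
For abelian surfaces this was done by Maisner and Nart~\cite{MN} in
characteristic~$2$, by Howe~\cite{Howe} in characteristic~$3$, and by Howe,
Nart, and Ritzenthaler~\cite{HNR} in the other characteristics. Nart and
Ritzenthaler~\cite{NR} treated threefolds in characteristic~$2$. In genus~$4$,
supersingular curves are known to exist in every characteristic~\cite{KHS},
and Zhou~\cite{Zhou} has written down families in characteristic~$3$, but we
know of no determination of their Weil polynomials in any odd characteristic.
Two difficulties appear that are absent in genus~$2$: most principally
polarized fourfolds are not Jacobians even geometrically, and the quadratic
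twist of a Jacobian need not be a Jacobian. We extend Howe's theorem to
genus~$4$.

Let $\Phi_n$ be the $n$th cyclotomic polynomial and put
$\calT=\{\Phi_1^2,\Phi_2^2,\Phi_3,\Phi_6\}$. When $q=3^d$ with $d$ even, the
\emph{normalization} of a Weil polynomial over $\GF_q$ is the monic polynomial
obtained by dividing its roots by $(-3)^{d/2}$.

\begin{theorem}
\label{T:intro}
Let $q=3^d$. If $d$ is odd, call a Weil polynomial \emph{exceptional} if it is
one of the six polynomials
$$g\cdot(x^2-sx+q)(x^2-s'x+q),\qquad g\in\{(x^2-q)^2,\ x^4+q^2\},\quad
s,s'\in\{\pm\sqrt{3q}\}.$$
If $d$ is even, call it \emph{exceptional} if its normalization is one of the
following $44$ polynomials\textup{:}
\begin{enumerate}
\item $\Phi_4\,g$, where $g$ is one of
\begin{gather*}
\Phi_1^6,\quad \Phi_1^4\Phi_3,\quad \Phi_1^2\Phi_3^2,\quad \Phi_3^3,\quad
\Phi_1^4\Phi_6,\quad \Phi_1^2\Phi_6^2,\quad \Phi_2^4\Phi_3,\\
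\Phi_2^2\Phi_3^2,\quad \Phi_2^4\Phi_6,\quad \Phi_3\Phi_4\Phi_6,\quad
\Phi_7,\quad \Phi_9,\quad \Phi_{18};
\end{gather*}
\item $\Phi_{14}\,g$, where $g\in\calT$\textup{;}
\item $\Phi_{12}\,g$, where
$g\in\{\Phi_1^4,\ \Phi_1^2\Phi_2^2,\ \Phi_2^4,\ \Phi_2^2\Phi_3,\ \Phi_5,\
\Phi_8,\ \Phi_{10}\}$\textup{;}
\item $\Phi_n\,gg'$, where $n\in\{5,8,10\}$, $g\in\{\Phi_1^2,\Phi_3\}$, and
$g'\in\{\Phi_2^2,\Phi_6\}$\textup{;}
\item $\Phi_n\Phi_4\,g$, where $n\in\{5,10\}$ and $g\in\calT$.
\end{enumerate}
For every $d$, no genus-$4$ curve over $\GF_q$ has an exceptional Weil
polynomial. There is a constant $d_0$ such that for $d\ge d_0$, every other
Weil polynomial of a supersingular abelian fourfold over $\GF_q$ is the Weil
polynomial of a genus-$4$ curve over~$\GF_q$.
\end{theorem}

The answer is not invariant under quadratic twist, however large $q$ is. For
instance, $\Phi_1^2\Phi_7$ and $\Phi_4\Phi_2^6$ occur, while
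$\Phi_2^2\Phi_{14}$ and $\Phi_4\Phi_1^6$ never do. Nothing of this kind happens
in genus~$2$, or for the threefolds of~\cite{NR} over large fields. Some bound
on $d$ is needed in the last statement of the theorem, since a curve over
$\GF_9$ with Weil polynomial $(x-3)^8$ would have a negative number of points.
We have not computed $d_0$, and for small $d$ we prove only the nonexistence
statement.

Section~\ref{S:basic} shows that a supersingular genus-$4$ curve in
characteristic~$3$ has $a$-number at most $2$, and constructs the associated
superspecial fourfold. Section~\ref{S:covers} classifies the curves for which
this fourfold has an elliptic factor, and finds their Weil polynomials.
Section~\ref{S:nonprincipal} produces two further families of curves with large
monodromy. Theorem~\ref{T:intro} is proved in Section~\ref{S:Weil}. Howe's
theorem is used in both halves of the proof.

\subsubsection*{Notation}
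Curves are smooth, projective, and geometrically irreducible. We let $k$ be an
algebraically closed field of characteristic $3$, and $E$ the elliptic curve
$y^2=x^3-x$. Its geometric endomorphism ring is
$\calO=\ZZ[\omega]\oplus\ZZ[\omega]\iota$, where $\omega$ has order $3$ and is
defined over $\GF_3$, and where $\iota^2=-1$ and $\iota\omega=\omega^2\iota$.
Its Frobenius over $\GF_3$ is $\theta=1+2\omega=\sqrt{-3}$; see
\cite[\S4]{Howe}. For a curve $C$ we write $\Omega$ for the space of regular
differentials and $\calC$ for the Cartier operator. A \emph{factor} of a
polarized variety is a factor in a polarized product decomposition.

\section{Basic facts about supersingular genus-four curves in characteristic
three}
\label{S:basic}

We begin with differentials on triple covers. Let $\varphi\colon C\to B$ be a
separable map of degree $3$ over $k$, where $B$ is $\PP^1$ or $E$. Let $t$ be
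the coordinate on $\PP^1$ in the first case. In the second let $t=y$, so that
$dt$ is an invariant differential. Write $k(C)=k(B)(z)$ with $z^3-fz=g$, and let
$B'$ be the curve with function field $k(B)(w)$, where $w^2=f$. Thus $B'=B$
exactly when $\varphi$ is Galois. The Galois closure $\widetilde C$ is the cover
$$\zeta^3-\zeta=G$$
of $B'$, where $\zeta=z/w$ and $G=g/w^3$.

Call a point \emph{wild} if $\varphi$ is totally ramified there. At such a
point, let $m$ be the pole order of $G$ on $B'$ after local Artin--Schreier
reduction, so that $3\nmid m$. The different exponent of $\varphi$ is
$\dd=2m+2$ if $B'\to B$ is unramified there. Otherwise $m$ is odd and
$\dd=m+2$.

A differential on $C$ with trace $0$ to $B$ is uniquely of the form
$\delta=\zeta\eta+\nu$, where $\nu$ is a differential on $B$ and
$\eta=s\,dt/w$ with $s\in k(B)$. Since $\zeta=\zeta^3-G$, we have
\begin{equation}
\label{EQ:Cartier}
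\calC\delta=\zeta\,\calC\eta+\calC(\nu-G\eta).
\end{equation}
In particular the map $\delta\mapsto\eta$ commutes with $\calC$.

\begin{lemma}
\label{L:triple}
Let notation be as above.
\begin{itemize}
\item[(a)] A differential on $B$ is regular on $C$ if and only if its poles lie
below wild points and have order at most $\dd/3$. If $C$ has $3$-rank $0$, there
is at most one wild point.
\item[(b)] If $\delta$ is regular, then the poles of $\eta$ on $B'$ correspond
to wild points and have order at most $(m+2)/3$.
\item[(c)] If $s_1\,dt/w$ and $s_2\,dt/w$ are exact, then
$f^2(s_1s_2'-s_2s_1')$ is a cube, where $'$ denotes $d/dt$.
\end{itemize}
\end{lemma}

\begin{proof}
The first statement of (a) follows from the definition of the different. Given
two wild points, a differential with simple poles below them is regular on $C$,
and its residues show that no power of $\calC$ kills it.

The form $\eta$ is a difference of two conjugates of $\delta$, so it is regular
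wherever $\widetilde C\to B'$ is \'etale. At a wild point, subtract a function
on $B'$ from $\zeta$ so that its pole has order $m$. This replaces $\nu$ by a
differential on $B'$ and does not change $\eta$. The orders of $\zeta\eta$ and
$\nu$ on $\widetilde C$ are then $3\ord\eta+m+2$ and $3\ord\nu+2m+2$. They are
distinct, so both are nonnegative. This proves (b).

The form $s\,dt/w=sf\,dt/w^3$ is exact if and only if $(sf)''=0$. So in (c) the
Wronskian of $s_1f$ and $s_2f$ has derivative $0$.
\end{proof}

\begin{theorem}
\label{T:anumber}
A genus-$4$ curve of $3$-rank $0$ in characteristic $3$ has $a$-number at
most~$2$.
\end{theorem}

\begin{proof}
We must show that $\calC$ has rank at least $2$ on $\Omega$. Suppose $C$ is
hyperelliptic, say $y^2=h_0^3+h_1^3x+h_2^3x^2$ with $h_j\in k[x]$. The forms
$h_j\,dx/y$ lie in $\calC\Omega$. They are not all proportional, because the
right-hand side of the equation is squarefree.

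Otherwise there is a separable map $C\to\PP^1$ of degree $3$. If there is a wild
point, put it over $\infty$. If not, let $\infty$ be unbranched and set $\dd=0$.
We may take $f$ to be a squarefree polynomial of degree $12-\dd$. Every
$\delta\in\Omega$ has trace~$0$, and Lemma~\ref{L:triple}(b) shows that the
corresponding $s$ is a polynomial of degree at most~$n$, where the possibilities
are as follows:
$$\begin{array}{c|cccccccc}
\dd&0&3&4&6&7&9&10&12\\ \hline
m&-&1&1&2&5&7&4&5\\
n&4&3&3&2&2&1&1&0
\end{array}$$
The kernel of $\delta\mapsto\eta$ on $\Omega$ has dimension
$\max(0,\lfloor\dd/3\rfloor-1)$.

Suppose $\dd\le7$, and let $s_1$ and $s_2$ come from exact forms. By
Lemma~\ref{L:triple}(c) their Wronskian is divisible by $f$. Its degree is at
most $2n-2<\deg f$, so it vanishes and $s_1/s_2$ is a cube. Such polynomials
span a space of dimension at most $2$, and of dimension at most $1$ if $n=2$.
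Hence the kernel of $\calC$ on $\Omega$ has dimension at most~$2$.

If $\dd\ge9$, a dimension count shows that every $s$ of degree at most $n$
occurs, so a power of $\calC$ kills $dt/w$. This excludes $\dd=10$, where $dt/w$
has nonzero residues. If $\dd=9$ it shows that $B'$ is a supersingular elliptic
curve. Then $t\,dt/w$ is not exact, so $\calC\Omega$ contains a form with
$\eta\ne0$. If $\dd=12$ then $\calC\Omega$ contains $dt=\calC(t^2dt)$. In both
cases we may choose $G$ to be regular away from infinity, with a pole of order
$m$ there. Then $\zeta\,dt/w$ is regular and $G\,dt/w$ has a pole of order $7$.
By~\eqref{EQ:Cartier}, the form $\calC(\zeta\,dt/w)$ has $\eta=0$ and has a pole
of order $3$ on~$B'$. It is therefore independent of the form already found.
\end{proof}

Say that a polarized superspecial variety $(Y,\kappa)$ is of \emph{principal
type} if $\kappa$ is principal, and of \emph{non-principal type} if $\ker\kappa$
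is the kernel $Y[F]$ of the relative Frobenius. The two kinds of supersingular
fourfolds with $a$-number $2$ in the next theorem are well known; see
\cite[\S9.9]{LO}, \cite{GH}, and~\cite{IKY}. We include a proof because we need
a rational form of the statement, as well as the second alternative in (b).

\begin{theorem}
\label{T:Y}
Let $C$ be a genus-$4$ curve of $3$-rank $0$ over a perfect field $K$ of
characteristic $3$, with algebraic closure $k$, and let $(J,\lambda)$ be its
Jacobian.
\begin{itemize}
\item[(a)] Suppose that $\calC^2\Omega=0$, or that $C$ is supersingular with
$a$-number $1$. Then there is a canonical isogeny $Y\to J$ over $K$, where
$(Y,\kappa)$ is of non-principal type. In the first case $\kappa$ is the
pullback of $\lambda$.
\item[(b)] Suppose that $C$ has $a$-number $2$ and $\calC^2\Omega\ne0$. Suppose
also that $C$ is supersingular, or that there is a map $\varphi\colon C_k\to E_k$
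such that $\varphi^*dy$ spans $\calC^2\Omega$. Then there is a canonical isogeny
$J\to Y$ over $K$, where $(Y,\kappa)$ is of principal type and $\kappa$ pulls
back to $3\lambda$.
\item[(c)] In case \textup{(b)}, the elliptic factors of $Y_k$ correspond to the
degree-$3$ maps $\varphi\colon C_k\to E_k$ for which $\varphi^*dy$ spans
$\calC^2\Omega$. For such a map, the $3$-dimensional space $W=\ker\calC^2$ has
trace $0$, and $\calC W=k\,\varphi^*dy$.
\end{itemize}
\end{theorem}

\begin{proof}
The constructions will be functorial for isomorphisms, so we may work over~$k$.
Let $M=H^1_{\mathrm{crys}}(C)$, a self-dual Dieudonn\'e module over the Witt ring
$\WW$. Then $\Omega=VM/3M$, and $V$ induces $\calC$. Put $I=FM+VM$.

A supersingular principally polarized $g$-fold with $a$-number $1$ receives a
unique minimal isogeny from a superspecial variety $Y$, and the induced
polarization has kernel $Y[F^{g-1}]$; see \cite{OO,LO}. For $g=4$ we divide this
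polarization by~$3$.

If $\calC^2\Omega=0$, then by Theorem~\ref{T:anumber} the image and kernel of
$\calC$ coincide; that is, $VI=VM\cap FM$. Hence
$I^\vee=3^{-1}(VM\cap FM)=F^{-1}I$, and dualizing gives $I=VI^\vee$. So
$\Lambda=I^\vee$ satisfies $\Lambda^\vee=F\Lambda=V\Lambda$, and we let $Y$ have
Dieudonn\'e module $\Lambda\supset M$. This proves (a).

In (b), the Ekedahl--Oort type~\cite{OortEO} of $J$ is $(0,1,2,2)$ or
$(0,1,1,2)$. The first is the type of the minimal $3$-divisible group with
slopes $1/4$ and $3/4$, so it forces these slopes~\cite{OortMin} and is excluded
by either hypothesis. The second means that $M$ has generators $u$ and $v$ with
$$F^3u=V^3u+3r\quad\text{for some }r\in M,\qquad Fv\equiv Vv\pmod{3M},$$
and that $u,Fu,F^2u,Vu,V^2u,V^3u,v,Vv$ form a basis of $\overline M=M/3M$. Put
$$U=\langle F^2u,V^2u,V^3u,Vv\rangle
   =F^2\overline M+V^2\overline M+(\ker F\cap\ker V).$$
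The second description shows that $U$ is canonical and that
$$U^\perp=\ker V^2\cap\ker F^2\cap(F\overline M+V\overline M)=U.$$
Let $\Lambda=\WW v+I+\WW\,3^{-1}V^3u$. We claim that $r\in\WW v+I$.

Suppose first that $C$ is supersingular. The module $M^+=M+\Lambda$ satisfies
$FM^++VM^+\subset I$. The operator $3^{-1}F^3$ sends $u$ to $3^{-1}V^3u+r$, and
sends $v$ and $3^{-1}V^3u$ into $I$. It therefore preserves $M^+$, $I$, and
$\Lambda$, and acts on the line $M^+/\Lambda$ by $u\mapsto r$. Its slopes are
positive, so this action is nilpotent, and $r\in\Lambda\cap M=\WW v+I$.

Suppose instead that $\varphi$ is given. The image in $M$ of the Dieudonn\'e
module of $E$ is generated by an element $n$ with $Fn=Vn$, and $Vn$ spans
$kV^3u$ modulo~$3$. It follows that $n$ reduces into $U$, and that
$n\equiv\alpha F^2u+\beta V^2u$ modulo $\WW Fv+\WW F^3u+3M$ with $\alpha$ a unit.
Writing $\sigma$ for the Frobenius of $\WW$, we get
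$$0=(F-V)n\equiv(\alpha^\sigma-\beta^{\sigma^{-1}})V^3u+3\alpha^\sigma r
\pmod{3(\WW v+I)}.$$
The coefficient of $V^3u$ must be divisible by $3$, and the claim follows.

By the claim, $F\Lambda$ and $V\Lambda$ are both equal to the preimage of $U$ in
$M$. This module is therefore superspecial. Because $U=U^\perp$, it is self-dual
for one third of the pairing. We take it as the Dieudonn\'e module of $Y$, which
proves (b).

An elliptic factor of $Y$ gives a map $\varphi$ with $\varphi_*\varphi^*=3$. It
has degree $3$, so it is separable. Regular differentials on $Y$ pull back into
the image of $VF\Lambda=3\Lambda$ in $\overline M$, which is
$kV^3u=\calC^2\Omega=\calC W$. Also $W$ and $\varphi^*H^1_{\mathrm{dR}}(E)$ both
lie in the isotropic space $U$, so $W$ has trace $0$. Conversely, given
$\varphi$ as in (c), we saw that $n\in F\Lambda$. Thus $\varphi_*$ factors
through a map $\psi\colon Y\to E$. This map satisfies $\psi\psi^\dagger=1$, so it
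splits off a factor.
\end{proof}

Every supersingular genus-$4$ curve falls under (a) or (b), and we call
$(Y,\kappa)$ its \emph{associated fourfold}.

We will use the correspondence of~\cite{IKO} between polarized superspecial
varieties over $k$ and positive definite Hermitian $\calO$-lattices, given by
$L=\Hom(E,Y)$ with the form $x^\dagger y$. The characteristic polynomial of an
endomorphism of $Y$ is its characteristic polynomial on $L$ viewed as a
$\ZZ[\omega]$-module. The dual of $L$ is $L$ for principal type and
$L\theta^{-1}$ for non-principal type.

For $q>9$, Howe's theorem \cite[Thm.~1.1]{Howe} gives the following list of
Weil polynomials of supersingular genus-$2$ curves. If $d$ is odd they are
\begin{equation}
\label{EQ:HoweOdd}
\begin{gathered}
(x^2+q)^2,\qquad (x^2+q)(x^2\pm\sqrt{3q}\,x+q),\\
(x^2-q)^2,\qquad x^4+q^2,\qquad x^4+qx^2+q^2.
\end{gathered}
\end{equation}
If $d$ is even their normalizations form the set
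$$\calH=\{\Phi_1^4,\ \Phi_1^2\Phi_3,\ \Phi_3^2,\ \Phi_2^4,\ \Phi_2^2\Phi_6,\
\Phi_6^2,\ \Phi_4^2,\ \Phi_8,\ \Phi_5,\ \Phi_{10}\}.$$

\begin{lemma}
\label{L:nonprincipal}
Varieties of non-principal type have the following properties.
\begin{itemize}
\item[(a)] Over $k$ there is a unique surface $S$ of non-principal type, and its
automorphism group is $\SL_2(\GF_9)$. For $q>9$, the Weil polynomials of its
forms over $\GF_q$ are those of the supersingular genus-$2$ curves.
\item[(b)] In the reduction modulo $3$ of the characteristic polynomial of an
automorphism, the multiplicities of $x-1$ and $x+1$ are divisible by $4$ and
the multiplicity of $x^2+1$ is even.
\item[(c)] For a fourfold, $L$ with the form $\operatorname{Trd}(x^\dagger y)/3$
is the lattice $E_8\oplus E_8$. If $\iota$ preserves the two summands then
$Y\cong S\times S$.
\end{itemize}
\end{lemma}

\begin{proof}
The first statement of (a) is due to Katsura and Oort~\cite{KO}. There are no
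superspecial genus-$2$ curves in characteristic $3$~\cite[Prop.~3.1]{IKO}, so
the minimal isogeny attaches a form of $S$ to every supersingular one.
Conversely, a form of $S$ has $q+1$ rational subgroups $\alpha_3$. The quotients
are principally polarized and at most $10$ are superspecial. The others are
geometrically indecomposable, so they are Jacobians.

For (b), let $\Lambda$ be the Dieudonn\'e module. Since $\Lambda^\vee=F\Lambda$,
the automorphism acts symplectically on $\Lambda/F\Lambda$. So $1$ and $-1$ have
even multiplicity there, and the two square roots of $-1$ have equal
multiplicity. The action on $F\Lambda/3\Lambda$ is the Frobenius twist of this
action.

The different of $\calO$ is $\theta\calO$, so the lattice in (c) is even and
unimodular of rank~$16$. The isometry $\omega$ fixes no nonzero vector. This
rules out $D_{16}^+$, whose isometries are signed permutations, and leaves
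$E_8\oplus E_8$. The summands are stable under $\omega$, so if they are stable
under $\iota$ they are $\calO$-lattices.
\end{proof}

\section{Supersingular genus-four curves as triple covers of elliptic curves}
\label{S:covers}

We now describe two families of curves, and then show that they contain every
curve whose associated fourfold is of principal type and has an elliptic factor.

Say that a genus-$4$ curve $C$ over $\GF_q$ is of \emph{Galois type} if
$\Aut C_k$ has a Galois-stable subgroup $A\cong(\ZZ/3)^2$ such that $C/A$ has
genus $0$ and the four intermediate quotients have genus~$1$. These are fibre
products of Artin--Schreier curves of the kind used in~\cite{GV}.

\begin{theorem}
\label{T:Galois}
For $u\in\GL_2(\GF_3)$, consider the products $\prod g(x^n)$ with one factor for
each orbit of $u$ on the four lines of $\GF_3^2$, where $n$ is the length of the
orbit, and where
\begin{itemize}
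\item $g=x^2+q^n$ if $u^n$ acts as $-1$ on the lines of the orbit\textup{;}
\item otherwise, the roots of $g$ are $\eps\theta^{dn}$ and its conjugate, for
any $\eps$ with $\eps^6=1$.
\end{itemize}
The Weil polynomial of a curve of Galois type is such a product. If $d$ is
large, every such product occurs.
\end{theorem}

\begin{proof}
Let $u$ give the action of Frobenius on the characters of $A$. The Jacobian is
isogenous to a product, over the orbits, of restrictions of scalars of elliptic
curves over $\GF_{q^n}$. On each of these elliptic curves $A$ induces an
automorphism $\omega$ of order $3$. If $u^n$ acts as $1$ then Frobenius commutes
with $\omega$ and so lies in $\ZZ[\omega]$. If $u^n$ acts as $-1$ then Frobenius
anticommutes with $1+2\omega$ and so has trace $0$.

Conversely, fix $u$. Let $\alpha,\beta,\gamma\colon\GF_3^2\to\overline\GF_q$ be
linear maps that intertwine $u$ with the $q$th-power map, with $\alpha$
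injective. The equations
$$x_v^3-x_v=\alpha(v)y^2+\beta(v)y+\gamma(v),$$
with $x_v$ linear in $v$, define a curve of Galois type, with Frobenius sending
$x_v$ to $x_{uv}$. The parameters are the rational points of a form of an open
subset of affine $6$-space. The $v$th elliptic curve becomes constant after we
adjoin a square root of $\alpha(v)$ and an Artin--Schreier root of
$\gamma(v)-\beta(v)^2/\alpha(v)$. This cyclic extension of degree $6$ is totally
ramified along $\alpha(v)=0$, where the other three are unramified. So the
geometric monodromy group is $\mu_6^4$, and the Chebotarev theorem finishes the
proof.
\end{proof}

Table~\ref{Table:Galois} lists these products for even $d$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l||l|l|}
\hline
$u$ & Polynomial & $u$ & Polynomial\\ \hline\hline
$1$ & $g_1g_2g_3g_4$ & order $4$ & $\Phi_8^2$\\ \hline
$-1$ & $\Phi_4^4$ & order $6$ & $\Phi_4^2\Phi_{12}$\\ \hline
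reflection & $\Phi_4\,g_1(x)\,g_2(x^2)$ & order $8$ & $\Phi_{16}$\\ \hline
order $3$ & $g_1(x)\,g_2(x^3)$ & & \\ \hline
\end{tabular}
\vspace{1ex}
\caption{Normalized Weil polynomials of curves of Galois type. Here
$g_j\in\calT$, so that $g_2(x^2)$ is one of $\Phi_1^2\Phi_2^2$, $\Phi_4^2$,
$\Phi_3\Phi_6$, $\Phi_{12}$, and $g_2(x^3)$ is one of $\Phi_1^2\Phi_3^2$,
$\Phi_2^2\Phi_6^2$, $\Phi_9$, $\Phi_{18}$.}
\label{Table:Galois}
\end{table}

The second family is parametrized by the space $\calB$ of triples $(a,b,c)$ with
$ac\ne0$. Let $E_{a,b,c}$ be the supersingular elliptic curve
$$y^2-by+c=x^3-ax,$$
and put
$$f=ax-y^2-by=x^3+y^2-c,\qquad H=abx+(b^2+c)y-b^3.$$
Since $df=-y\,dy$ and $c\neq0$, the function $f$ has six simple zeros. Let $B'$ be
the double cover $w^2=f$, let $\widetilde C$ be the cover
$$\zeta^3-\zeta=G,\qquad G=cHw/(ax)^3,$$
of $B'$, and let $C_{a,b,c}$ be the quotient of $\widetilde C$ by
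$(w,\zeta)\mapsto(-w,-\zeta)$.

\begin{lemma}
\label{L:family}
The $C_{a,b,c}$ form a smooth family of genus-$4$ curves over $\calB$. They have
$3$-rank $0$ and $a$-number $2$, and $\calC^2\Omega\subset k\,dy$. If $b=0$,
there is an involution $\tau$ of $C_{a,b,c}$ that lifts $y\mapsto-y$ and whose
quotient has genus $1$, and $\calC^2\Omega\ne0$.
\end{lemma}

\begin{proof}
The function $G$ is regular except where $x=0$, and there $y\ne0$. With
$\mu=cw/(axy)$ we have
\begin{equation}
\label{EQ:G}
G-\mu^3+\mu=cw\,(y^3H-c^2f+a^2x^2y^2)/(axy)^3.
\end{equation}
Put $R=y^2-by$. Modulo $x^3$ we have $ax\equiv-R-c$, $f\equiv y^2-c$, and
$R^3\equiv-c^3$, so
$$c^2f-a^2x^2y^2\equiv R(R^2-y^2R+cy^2)=y^3(y-b)(b^2+c-by)\equiv y^3H.$$
Thus~\eqref{EQ:G} is regular where $x=0$, and $\widetilde C\to B'$ is \'etale. If
this cover split geometrically, $\zeta$ would be a function on $B'$ with the
polar parts of $\mu$ along $x=0$ and no other poles. But the residues of
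$\mu\,dy/w=c\,dy/(axy)$ on $E_{a,b,c}$ add up to $-1$ along $y=0$, hence to $1$
along $x=0$, and $\zeta\,dy/w$ would violate the residue theorem. So
$C_{a,b,c}$ is a triple cover of $E_{a,b,c}$ with six simple branch points, and
has genus~$4$.

The differentials
$$dy,\qquad \zeta\,ax\,dy/w,\qquad (\zeta-\mu)\,y\,dy/w$$
are regular, independent, and of trace $0$. The cover factors through no
nontrivial isogeny, so $E_{a,b,c}$ embeds in the Jacobian and the trace is
nonzero on $\Omega$. Our three forms therefore span its kernel $W$, and
$\calC\Omega\subset W$. The forms $y\,dy/w=dw$ and $ax\,dy/w=d((y+b)w)$ are
exact, so $\calC W\subset k\,dy$ by~\eqref{EQ:Cartier}. Hence $\calC$ is nilpotent
and the $a$-number is at least $2$. It equals $2$ by Theorem~\ref{T:anumber}.

If $b=0$, let $\tau$ be induced by $(x,y,w,\zeta)\mapsto(x,-y,w,-\zeta)$. It acts
on our three forms by $-1,1,-1$, and on $\Omega/W$ by $-1$. So its characteristic
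polynomial on the Jacobian is $(x-1)^2(x+1)^6$. If $\calC^2\Omega$ were $0$, this
would contradict Theorem~\ref{T:Y}(a) and Lemma~\ref{L:nonprincipal}(b).
\end{proof}

We will need four point counts over $\GF_9=\GF_3(i)$. Above a rational point of
$E_{a,b,c}$ there are two rational points if $f$ vanishes, and one if $f$ is a
nonsquare. If $f$ is a nonzero square there are three or none, according as the
value of $G$ has trace $0$ to $\GF_3$ or not; where $x=0$ one uses~\eqref{EQ:G} in
place of $G$. The point $\infty$ falls in this last case, with
$G=\pm ic(b^2+c)/a^3$. The results are in Table~\ref{Table:counts}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|p{6cm}|c|c|r|}
\hline
$(a,b,c)$ & Points of $E_{a,b,c}$ and fibre sizes & $N_E$ & $N_C$ & $t$\\
\hline\hline
$(1,0,1)$ & $\infty$: 3;\ \ $(0,\pm i)$: 3;\newline $(1,\pm i)$: 0;\ \
$(-1,\pm i)$: 2 & 7 & 13 & $2$\\ \hline
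$(1,0,1+i)$ & $\infty$: 0;\ \ $(i,\pm i)$: 1;\newline $(1+i,\pm i)$: 1;\ \
$(-1+i,\pm i)$: 3 & 7 & 10 & $1$\\ \hline
$(1+i,0,1+i)$ & $\infty$: 0;\ \ $(i,0)$: 1;\ \ $(-1,\pm i)$: 3;\newline
$(1-i,\pm1)$: 3;\ \ $(1+i,\pm(1+i))$: 2;\newline $(-1+i,\pm(1-i))$: 1
& 10 & 19 & $3$\\ \hline
$(i,1,-1-i)$ & $\infty$: 0;\ \ $(1,-1)$: 0;\newline $(i,-1)$: 0;\ \
$(-1-i,-1)$: 1 & 4 & 1 & $-1$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The numbers $N_E$ and $N_C$ of points of $E_{a,b,c}$ and $C_{a,b,c}$
over $\GF_9$. The number $t=(N_C-N_E)/3$ is the trace of the normalized
Frobenius on the complement of $E_{a,b,c}$ in the Jacobian.}
\label{Table:counts}
\end{table}

Let $J_3$ be the Jacobian of the Fermat quartic over $\GF_9$. Its Frobenius is
$-3$, and its polarized automorphism group is $\{\pm1\}\times U_3(3)$, of order
$12096$. The mass of the principally polarized superspecial threefolds in
characteristic $3$ is $13/72576=1/10368+1/12096$ (see~\cite{Ekedahl}), so $E^3$
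and $J_3$ are the only ones. We take the following facts from~\cite{ATLAS}. The
simple group $U_3(3)$ has a unique faithful representation of dimension $6$, and
the characteristic polynomials in it form the set
$$\calU=\{\Phi_1^6,\ \Phi_1^2\Phi_2^4,\ \Phi_3^3,\ \Phi_1^2\Phi_3^2,\
\Phi_1^2\Phi_4^2,\ \Phi_2^2\Phi_4^2,\ \Phi_3\Phi_6^2,\ \Phi_7,\ \Phi_4\Phi_8,\
\Phi_6\Phi_{12}\}.$$
Its only maximal subgroups of order divisible by $7$ are copies of
$\operatorname{PSL}_2(\GF_7)$.

\begin{lemma}
\label{L:Fermat}
If $C_{a,b,c}$ satisfies $\calC^2\Omega\ne0$, then it is supersingular and its
associated fourfold is geometrically $E\times J_3$.
\end{lemma}

\begin{proof}
Theorem~\ref{T:Y} shows that the curve is supersingular and that
$Y=E_{a,b,c}\times Y'$, with $Y'$ geometrically $E^3$ or $J_3$. The condition
$\calC^2\Omega\ne0$ defines an open subset of~$\calB$. On it, the subspaces of
$H^1_{\mathrm{dR}}$ that enter the definition of $U$ have constant dimension.
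So the formation of $Y$ commutes with specialization from the generic point,
and the geometric isomorphism class of $Y$ is constant.

It remains to examine $C_{1,0,1}$ over $\GF_3$. Suppose $Y'_k\cong E^3$. The
involution $\tau$ acts as $-1$ on $E_{1,0,1}$ and has a one-dimensional fixed
part on $Y'$. If it preserved all three factors of $Y'_k$, it would be trivial on
$Y[2]\cong J[2]$, and the idempotent $(1+\tau)/2$ would decompose the polarized
Jacobian. So $\tau$ exchanges two of the factors. The third factor and the two
eigenspaces of $\tau$ on the other two are then defined over $\GF_3$. Thus $Y'$
is isogenous over $\GF_3$ to a product of three supersingular elliptic curves.
Each has normalized trace $2$ or $-1$ over $\GF_9$, so $3\mid t$. But $t=2$.
\end{proof}

\begin{theorem}
\label{T:Fermat}
Let $d$ be even and $(a,b,c)\in\calB(\GF_q)$. The normalized Weil polynomial of
$C_{a,b,c}$ is
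\begin{align*}
g(x)\,h(x)&\quad\text{with $g\in\calT$ and $h\in\calU$, if $a$ is a square;}\\
\Phi_4(x)\,h(-x)&\quad\text{with $h\in\calU$, if $a$ is not a square.}
\end{align*}
If $d$ is large, all of these polynomials occur.
\end{theorem}

\begin{proof}
Lemma~\ref{L:Fermat}, applied to the generic point, shows that the $\ell$-adic
cohomology of the complement of $E_{a,b,c}$ is that of $J_3$ twisted by a
homomorphism
$$(\eps,\rho)\colon\pi_1(\calB_{\GF_9})\to\{\pm1\}\times U_3(3).$$
The character $\eps$ is given by the square root of a unit $ea^jc^l$ on $\calB$,
with $e\in\GF_9^*$. We evaluate it at the first three points of
Table~\ref{Table:counts}.

At the first point $Y'$ is defined over $\GF_3$. By the precise form of
Torelli's theorem \cite[Appendix]{Lauter} it becomes a Jacobian over $\GF_9$, so
$\eps=1$. At the second point $t=1$. If $\eps$ were $-1$, the value of $\rho$
would have trace $-1$, and so order~$7$. It would also commute with the
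involution of $U_3(3)$ given by $\tau$, and $U_3(3)$ has no element of order
$14$. So again $\eps=1$. At the third point $\eps=-1$, because no element of
$U_3(3)$ has trace $3$. It follows that $\eps$ is the quadratic character of $a$.
By \cite[Table~2]{Howe}, the normalized Weil polynomial of $E_{a,b,c}$ lies in
$\calT$ if $a$ is a square and is $\Phi_4$ otherwise. This proves the first
statement.

The second and fourth rows of the table now show that the image of $\rho$
contains elements of orders $6$ and $7$, so $\rho$ is surjective. The image of
the geometric fundamental group is normal with cyclic quotient, so it is also
$U_3(3)$. The geometric monodromy group of $E_{a,b,c}$ is the whole group
$\Aut E_k$ of order $12$. The two groups have no nontrivial common quotient, so
the joint geometric monodromy group is their product. Now apply the Chebotarev
theorem.
\end{proof}

\begin{theorem}
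\label{T:normalform}
Let $C$ be a supersingular genus-$4$ curve over $\GF_q$ whose associated
fourfold is of principal type and has an elliptic factor over
$k=\overline\GF_q$. Then either $C$ is of Galois type, or
$Y_k\cong E\times J_3$ and $C\cong C_{a,b,c}$ for some $(a,b,c)\in\calB(\GF_q)$.
\end{theorem}

\begin{proof}
Let $\varphi\colon C_k\to E_k$ and $W$ be as in Theorem~\ref{T:Y}(c). The
different of $\varphi$ has degree $6$. There is at most one wild point, and if
there is one we put it over the origin. If there is none we set $\dd=0$.

Suppose $\varphi$ is Galois. Then $\dd=6$ and $m=2$, and we may take
$G=\alpha_0x+\beta y$ with $\alpha_0\ne0$. Choose $\alpha$ with
$\alpha^{1/3}-\alpha=\alpha_0$. Since $y^2=x^3-x$, the function $G$ is
Artin--Schreier equivalent to $\alpha y^2+\beta y$. So $C_k$ is the curve
$$x^3-x=y^2,\qquad z^3-z=\alpha y^2+\beta y,$$
with $\alpha\notin\GF_3$. This is a $(\ZZ/3)^2$-cover of the $y$-line with four
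elliptic quotients, on each of which $dy$ is an invariant differential. By
Theorem~\ref{T:Y}(c) these quotients are the four factors of $Y_k$. Frobenius
permutes them, so it normalizes the group generated by their covering groups,
and $C$ is of Galois type.

Suppose $\varphi$ is not Galois. We have $\dd\in\{0,3,4,6\}$ and $m\le2$. For
$\delta\in W$ the form $\eta$ is exact and has at most simple poles, so it is
regular. The kernel of $\delta\mapsto\eta$ has dimension $1$, or $2$ if $\dd=6$.
The space of regular anti-invariant forms on $B'$ has dimension $1$ if $\dd=4$
and $0$ if $\dd=6$. As $\dim W=3$, these two cases cannot occur.

So $B'$ is defined by a section $f$ of the square of a line bundle $\mathcal L$,
with reduced divisor, where $\deg\mathcal L=3$ if $\dd=0$ and
$\deg\mathcal L=2$ if $\dd=3$. Moreover $W$ gives a pencil
$\langle s_1,s_2\rangle$ of sections of $\mathcal L$ with $s_j\,dy/w$ exact. The
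Wronskian of the pencil is a section of $\mathcal L^2$. It is nonzero, because a
nonconstant function of degree at most $3$ on $E$ is not a cube. By
Lemma~\ref{L:triple}(c) it vanishes at the zeros of $f$, so it is a constant
multiple of $f$.

If $\dd=3$, the zeros of $f$ are therefore the ramification points of
$|\mathcal L|$, and the origin is one of them. So $B'$ is given by $w^2=y$. This
curve has $3$-rank $0$, so an Artin--Schreier cover of it that is branched only
at infinity is determined by its local class there. The function $w$ has a
triple pole and $dw$ is regular, so the constant multiples of $w$ represent all
local classes with $m=1$. Thus we may take $G=\gamma w$ with $\gamma\in k^*$.
With $u=\zeta^2$ we get $\gamma^2y=u(u-1)^2$, and $C_k$ is the curve
$$x^3-x=\gamma^{-4}u^2(u-1)^4.$$
Here $\Omega$ is spanned by $du$, $u\,du$, $u^2du$, and $x\,du$, and
$\calC\Omega\subset\langle du,u\,du\rangle$. So $\calC^2\Omega=0$, a contradiction.

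Hence $\dd=0$. There is a unique choice of origin for which
$\mathcal L\cong\calO_E(3\infty)$, and the pencil consists of the lines through a
point of the plane. This point is not on the line at infinity, for then the
Wronskian would have a triple zero. Translating it to $(0,0)$ puts the elliptic
curve in the form $E_{a,b,c}$. The Wronskian of $x$ and $y$ is a multiple of
$ax-y^2-by$, and its zeros are simple, so $c\ne0$. The curve $B'$ has three
independent exact regular forms, so its $3$-rank is at most $1$ and it has at
most one connected \'etale cyclic triple cover. Therefore $\varphi$ is
isomorphic over $k$ to $C_{a,b,c}\to E_{a,b,c}$.

By Lemma~\ref{L:Fermat} the elliptic factor of $Y_k$ is unique, so $\varphi$ may
be defined over $\GF_q$. The origin and the pencil are then rational, so we can
take $a,b,c\in\GF_q$. A non-Galois triple cover has no automorphisms, so the
isomorphism of covers descends to $\GF_q$.
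\end{proof}

\section{Two families of curves of non-principal type}
\label{S:nonprincipal}

Let $(Y,\kappa)$ be a fourfold of non-principal type. The maximal isotropic
subgroups of $\ker\kappa\cong\alpha_3^4$ correspond to the Lagrangian planes in
the symplectic space $\Lie Y$. These form a smooth quadric threefold $Z$, and
taking quotients gives a map from $Z$ to the moduli stack $\calA_4$. Let
$X=\calM_4\times_{\calA_4}Z$. Its points are the pairs $(C,\pi)$, where
$\pi\colon Y\to\Jac C$ is an isogeny that pulls the principal polarization back
to $\kappa$. For such a pair, the Dieudonn\'e module $\Lambda$ of $Y$ satisfies
$FM+VM\subset F\Lambda\subset M$. Hence $\calC^2\Omega=0$, and by
Theorem~\ref{T:anumber} the first inclusion is an equality, so $\pi$ is the
canonical isogeny of Theorem~\ref{T:Y}(a).

The group $\Aut(Y,\kappa)$ acts on $X$. By Torelli's theorem, $X$ is finite over
the open subset of $Z$ where the quotient is indecomposable, and the nonempty
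fibres are the orbits of $\{\pm1\}$. Suppose $Y$ is defined over $\GF_3$, and a
geometric component $X_0$ of $X$ is stable under Frobenius and under a subgroup
$\Gamma$ of $\Aut(Y_k,\kappa)$. For large $d$, the Lang--Weil estimate gives a
rational point on every twist of $X_0$ over $\GF_q$ by an element of $\Gamma$.
So the corresponding twists of $Y$ are all isogenous over $\GF_q$ to Jacobians.

\begin{lemma}
\label{L:sixteen}
Every component of $X_k$ has dimension at least $2$. If one of them has
dimension $2$, then the components fall into at most $16$ orbits under
$\{\pm1\}$.
\end{lemma}

\begin{proof}
The stack $\calA_4$ is smooth, so each component has dimension at least
$9+3-10$. In characteristic $0$ the Schottky form, of weight $8$, vanishes
exactly on the Jacobians of curves of compact type~\cite{Igusa}. Scale it so
that its Fourier coefficients are coprime integers. By the $q$-expansion
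principle and the irreducibility of $\calA_4\otimes\GF_3$ \cite{FC}, its divisor
is flat over $\ZZ_{(3)}$. The Torelli map on curves of compact type is proper, so
the same description of the zeros holds in characteristic $3$.

If the form vanished identically on $Z$, then $X_k$ would be the union of a
$3$-dimensional component and its image under $-1$. So under our hypothesis it
cuts out a divisor on $Z$. For a Lagrangian plane $N$, the Lie algebra of the
quotient is an extension of the Frobenius twist $N^{(3)}$ by $(\Lie Y)/N$. So the
Hodge line bundle on $Z$ is $\calO_Z(3-1)$, and the divisor belongs to
$\calO_Z(16)$. It has at most $16$ components, and each is dominated by at most
one orbit of components of~$X_k$.
\end{proof}

\begin{theorem}
\label{T:product}
Let $d$ be large. If $g_1$ and $g_2$ are Weil polynomials of supersingular
genus-$2$ curves over $\GF_q$, and $g$ is the Weil polynomial of such a curve
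over $\GF_{q^2}$, then $g_1g_2$ and $g(x^2)$ are Weil polynomials of genus-$4$
curves over $\GF_q$.
\end{theorem}

\begin{proof}
Let $C_0$ be the curve $y^2=x^9-x$ over $\GF_3$. The kernel and the image of
$\calC$ are both equal to $K=\langle dx/y,\ x^3dx/y\rangle$. So the associated
fourfold $Y$ is of non-principal type, and $C_0$ gives a point $x_0\in X(\GF_3)$.
The group $\Delta=\SL_2(\GF_9)$ acts on $(C_0)_k$, with $-1$ acting as the
hyperelliptic involution. It therefore acts on $Y_k$ and fixes $x_0$.

Being perfect, $\Delta$ preserves the two summands of $L=E_8\oplus E_8$. The
translation $x\mapsto x+1$ is conjugate in $\Delta$ to its inverse, so its
$\ZZ[\omega]$-trace on each summand is a rational integer. If $\iota$ exchanged
the summands, the two traces would be equal. But their sum is $-1$, because the
quotient of $C_0$ by the translation has genus~$1$. By
Lemma~\ref{L:nonprincipal} we have $Y_k\cong S\times S$, with automorphism group
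$\SL_2(\GF_9)\wr\ZZ/2$.

Next we bound the tangent space of $X$ at $x_0$. The forms in $K$ are the
pullbacks of the invariant forms under the dual isogeny $\Jac C_0\to Y^\vee$.
They therefore extend to the total space of any first-order deformation of
$x_0$, and so are killed by its Kodaira--Spencer class. This class is then
orthogonal to the $7$-dimensional space $K\cdot\Omega$ of quadratic
differentials, so it lies in a space of dimension $2$. By the rigidity of
homomorphisms it determines the deformation of $x_0$. Hence $X$ is smooth of
dimension $2$ at $x_0$. The unique component $X_0$ through $x_0$ is stable under
Frobenius and under $\Aut(C_0)_k$.

The stabilizer of $X_0$ in $\SL_2(\GF_9)^2$ contains $\Delta$, and hence $-1$, so
it has index at most $16$ by Lemma~\ref{L:sixteen}. The group $\Delta$ projects
isomorphically onto each factor, since its center does. So the stabilizer is the
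product of $\Delta$ and a normal subgroup of the first factor, and its index is
$1$, $360$, or $720$. The index must be $1$. Finally, $(C_0)_k$ has the
automorphism $(x,y)\mapsto(\xi^2x,\xi y)$, where $\xi$ has order $16$, and
$\SL_2(\GF_9)^2$ has no element of order $16$. So $X_0$ is stable under all of
$\Aut(Y_k,\kappa)$.

Thus for large $d$ every form of $S\times S$ over $\GF_q$ is isogenous to a
Jacobian. We apply this to products of forms of $S$, and to restrictions of
scalars of forms of $S$ over $\GF_{q^2}$, and use
Lemma~\ref{L:nonprincipal}(a).
\end{proof}

The curves in our last family are the curves $y^3-y=x^5+ux^2+vx$, whose
Ekedahl--Oort type was noted by Zhou~\cite{Zhou}.\footnote{It is stated
in~\cite{Zhou} that the locus of curves of this type has dimension $3$. The
three-parameter family given there is preserved by translations of $x$, followed
by suitable translations of $y$, so it has at most two moduli. We do not use
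that statement.} Symplectic monodromy for exponential sums of this shape is
studied in much greater generality by Katz and Tiep~\cite{KT}; in our case
Lemma~\ref{L:sixteen} gives a short argument. We write $\zeta_n$ for a primitive
complex $n$th root of unity.

\begin{theorem}
\label{T:E8}
Let $d$ be large, and let $\Sigma$ be one of the multisets
$$\pm\omega\{\zeta_5,\zeta_5^2,\zeta_5^3,\zeta_5^4\},\qquad
\omega\{\zeta_8,\zeta_8^3,\zeta_8^5,\zeta_8^7\},\qquad
\pm\{\zeta_4\omega,-\zeta_4\omega,\omega,\omega^j\}\quad(j=0,1,2).$$
Then there is a genus-$4$ curve over $\GF_q$ whose Frobenius eigenvalues are the
elements of $\theta^d\Sigma$ and their complex conjugates.
\end{theorem}

\begin{proof}
Let $C_1$ be the curve $y^3-y=x^5$ over $\GF_3$. Here $\calC\Omega$ is spanned by
$dx$ and $x\,dx$, so the associated fourfold $Y$ is of non-principal type. The
curve has a geometric automorphism with characteristic polynomial $\Phi_{15}$,
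which is impossible for $S\times S$. So $\iota$ exchanges the two summands of
$L$. The group $\Gamma$ of automorphisms of $(Y_k,\kappa)$ that preserve the
summands is then the group of $\ZZ[\omega]$-linear isometries of $E_8$. This is
the reflection group $\mu_3\times\Sp_4(\GF_3)$, acting through a $4$-dimensional
Weil representation~\cite{Springer,ATLAS}.

The automorphism $\tau\colon y\mapsto y+1$ is a power of the automorphism of
order $15$. So it acts as a scalar of order $3$ on one summand and as the
conjugate scalar on the other, and its centralizer is $\Gamma$. Since
$(\tau-1)L\subset L\theta$, it acts trivially on $Y[F]$ and on $Z$. Having odd
order, it fixes every point of $X$. Thus every curve in $X$ has an automorphism
$\tau$ of order $3$ with rational quotient. As the $3$-rank is $0$, the pair
$(C,\tau)$ has the form $y^3-y=x^5+ux^2+vx$. Two points of $X$ give isomorphic
pairs exactly when they are in the same $\Gamma$-orbit.

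The moduli space of such pairs is irreducible of dimension at most $2$. So every
component of $X_k$ has dimension $2$ and dominates it, and $\Sp_4(\GF_3)$
permutes the components transitively. This group has no proper subgroup of index
less than $27$~\cite{ATLAS}. By Lemma~\ref{L:sixteen} the components form a
single orbit under $\{\pm1\}$, and then $X_k$ is irreducible.

The Galois action of Frobenius over $\GF_3$ on $L$ is a $\ZZ[\omega]$-linear
isometry. It commutes with $\tau$, so it preserves the summands. Hence the
Frobenius endomorphisms of the twists of $Y$ over $\GF_q$ by $\Gamma$ act on the
first summand as $\theta^d\gamma$, with $\gamma\in\Gamma$ arbitrary. They act with
the conjugate eigenvalues on the second summand.

It remains to find $\gamma$ with eigenvalues $\Sigma$. The first two kinds come
from the elements of orders $5$ and $8$ in $\SL_2(\GF_9)\subset\Sp_4(\GF_3)$. For
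the third, restrict to $\SL_2(\GF_3)^2$. The representation becomes
$(R_2\otimes R_1)\oplus(R_1\otimes R_2)$, where $R_n$ is a Weil representation of
dimension $n$. An element of order $4$ has eigenvalue $1$ on $R_1$ and
eigenvalues $\pm\zeta_4$ on $R_2$. The powers of a transvection have eigenvalue
$\omega^l$ on $R_1$ and eigenvalues $1,\omega^l$ on $R_2$. Together they give
$\{\pm\zeta_4\omega^l,\omega^l,1\}$, which we multiply by $\pm\omega^{1-l}$.
\end{proof}

\section{Weil polynomials of supersingular genus-four curves in characteristic
three}
\label{S:Weil}

We first list the isogeny classes that have to be considered.

\begin{lemma}
\label{L:list}
If $d$ is even, the normalized Weil polynomials of supersingular fourfolds over
$\GF_q$ are the $165$ products of cyclotomic polynomials of total degree $8$ in
which $\Phi_1$ and $\Phi_2$ have even multiplicity. If $d$ is odd, the Weil
polynomials are the $51$ products of total degree $8$ of the following\textup{:}
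\begin{enumerate}
\item $x^2+q$ and $x^2\pm\sqrt{3q}\,x+q$\textup{;}
\item $(x^2-q)^2$, $x^4+q^2$, and $x^4+qx^2+q^2$\textup{;}
\item $x^6\pm q\sqrt{3q}\,x^3+q^3$\textup{;}
\item the minimal polynomials of $\theta^d\xi$, for
$\xi\in\{\zeta_5,\ \zeta_{20},\ \zeta_{16},\ \omega\zeta_8,\ \pm\omega\zeta_5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A supersingular Weil number is $\theta^d\xi$ for a root of unity $\xi$. If $d$ is
odd and $\xi^2$ has order $n$, the field it generates is $\QQ(\zeta_n)$ when $n$
is an odd multiple of $3$, and is quadratic over $\QQ(\zeta_n)$ otherwise. This
gives the stated minimal polynomials of degree at most $8$. For either parity of
$d$, all of the nonreal fields that appear have even local degrees at $3$, so
the lemma follows from the Honda--Tate theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:intro}}]
We start with existence. Let $d$ be large and even, and let $P$ be a normalized
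polynomial that is not exceptional.

\emph{$P$ is irreducible.} Theorem~\ref{T:product} gives
$\Phi_{16}=\Phi_8(x^2)$ and $\Phi_{20}=\Phi_{10}(x^2)$. Theorem~\ref{T:E8} gives
$\Phi_{15}$, $\Phi_{30}$, and $\Phi_{24}$.

\emph{$P$ has an irreducible sextic factor.} For $g\in\calT$,
Table~\ref{Table:Galois} contains $\Phi_9g$ and $\Phi_{18}g$, and
Theorem~\ref{T:Fermat} gives $\Phi_7g$ and $\Phi_4\Phi_{14}$.

\emph{$P$ is divisible by $\Phi_5$, $\Phi_8$, or $\Phi_{10}$.} Either the
cofactor lies in $\calH$ and Theorem~\ref{T:product} applies, or
$P=\Phi_4\Phi_8g$ with $g\in\calT$ and Theorem~\ref{T:Fermat} applies.

\emph{$P$ is divisible by $\Phi_{12}$.} Theorem~\ref{T:product} gives
$\Phi_{12}^2=\Phi_6(x^2)^2$. The cofactors $\Phi_4^2$ and $\Phi_4g$, with
$g\in\calT$, appear in Table~\ref{Table:Galois}. The cofactors $\Phi_6g$ come from
Theorem~\ref{T:Fermat}, and the cofactors $\Phi_1^2\Phi_3$ and $\Phi_3^2$ from
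Theorem~\ref{T:E8}.

\emph{$P=\Phi_4^nh$, where $h$ is a product of elements of $\calT$.}
Table~\ref{Table:Galois} covers $n=0,3,4$, and covers $n=1$ when $h$ is divisible
by $\Phi_1^2\Phi_2^2$ or $\Phi_3\Phi_6$. The other possibilities for $n=1$ are
$h=\Phi_2^6$, $\Phi_2^2\Phi_6^2$, and $\Phi_6^3$, which come from
Theorem~\ref{T:Fermat}. If $n=2$, either $h$ is divisible by $\Phi_1^2$ or
$\Phi_2^2$ and Theorem~\ref{T:Fermat} applies, or $h\in\{\Phi_3^2,\Phi_6^2\}$ and
Theorem~\ref{T:product} applies.

Now let $d$ be large and odd. Theorem~\ref{T:Galois}, with $u$ of order $1$ or
$3$, gives all products of the polynomials in items (1) and (3) of
Lemma~\ref{L:list}. The first three polynomials in item (4) have the form
$g(x^2)$ of Theorem~\ref{T:product}, and the other three come from
Theorem~\ref{T:E8}. Suppose there is a factor from item (2).
By~\eqref{EQ:HoweOdd}, Theorem~\ref{T:product} applies unless the cofactor is
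$(x^2-sx+q)(x^2-s'x+q)$ with $s,s'\in\{\pm\sqrt{3q}\}$. If in that case the
polynomial is not exceptional, the first factor is $x^4+qx^2+q^2$, and we use
the third kind of multiset in Theorem~\ref{T:E8} with $j=1,2$. This completes
the proof of existence.

For nonexistence, suppose $C$ is a curve over $\GF_q$ with an exceptional Weil
polynomial. An extension of the base field whose degree is $1$ modulo a
sufficiently divisible integer preserves this property, so we may assume $q>9$.
Let $(Y,\kappa)$ be the associated fourfold and $\pi$ its Frobenius. Put
$h=\pi/(-3)^{d/2}$ if $d$ is even, and $h=\pi^2/(-3)^d$ if $d$ is odd. Since $Y$ is
superspecial, $h$ is an automorphism of $(Y,\kappa)$. Let $P$ be its
characteristic polynomial.

We use Serre's resultant argument (see~\cite{Lauter}). If $P=P_1P_2$ and the
resultant of $P_1$ and $P_2$ is $\pm1$, then $\ZZ[h]$ contains self-adjoint
idempotents that split $(Y,\kappa)$ into corresponding factors over $\GF_q$. This
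splits $Y$ into two surfaces in the following cases:
\begin{itemize}
\item[(i)] $d$ is odd, so that $P$ is $\Phi_2^4\cdot\Phi_3^2$ or
$\Phi_4^2\cdot\Phi_3^2$;
\item[(ii)] $d$ is even and $P=\Phi_{12}\cdot g$ is as in item (3) of the
theorem, with $g\ne\Phi_2^2\Phi_3$.
\end{itemize}

Suppose $Y$ is of non-principal type. Lemma~\ref{L:nonprincipal}(b) excludes
every exceptional polynomial that is not covered by (i) or (ii). In those two
cases both surfaces are forms of $S$. One of them has Weil polynomial
$(x^2-sx+q)(x^2-s'x+q)$ with $ss'\neq 0$ in case (i), and normalized Weil
polynomial $\Phi_{12}$ in case (ii). Neither is on Howe's list, contradicting
Lemma~\ref{L:nonprincipal}(a).

So $Y$ is of principal type. The curve is not of Galois type. For even $d$ this
is visible in Table~\ref{Table:Galois}. For odd $d$, a product in
Theorem~\ref{T:Galois} that is divisible by $x^2-q$ or $x^4+q^2$ is either
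divisible by $x^2+q$ or equal to $(x^4+q^2)^2$.

In cases (i) and (ii), the two surfaces are geometrically products of elliptic
curves, because there are no superspecial genus-$2$ curves. Then
Theorem~\ref{T:normalform} says that $C$ is of Galois type, which we have
excluded. So $d$ is even and we are not in case (ii). If $Y_k$ has an elliptic
factor then $C\cong C_{a,b,c}$ by Theorem~\ref{T:normalform}, but none of the
polynomials in Theorem~\ref{T:Fermat} is exceptional. If $Y_k$ has no elliptic
factor, we apply Lemma~\ref{L:G31} below. Its second condition excludes item (4)
with $n=8$, and all of item (1) except $\Phi_3\Phi_4^2\Phi_6$. Its first condition
excludes all of the remaining polynomials.
\end{proof}

It remains to prove the lemma used in the last step.

\begin{lemma}
\label{L:G31}
Let $Y$ be a fourfold of principal type over $k$ with no elliptic factor, and
let $P$ be the characteristic polynomial of a polarized automorphism $h$ of $Y$.
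Then every $\Phi_n$ with $4\nmid n$ has even multiplicity in $P$, and the
multiplicities of $\Phi_4$, $\Phi_8$, and $\Phi_{16}$ have an even sum.
\end{lemma}

\begin{proof}
The $\ZZ[\omega]$-component of the Hermitian form makes $L$ a unimodular
$\ZZ[\omega]$-lattice of rank $8$. It has no vector of norm $1$, as such a vector
would give an elliptic factor. By Feit's classification~\cite{Feit}, the only
such lattice is $E_8\otimes\ZZ[\omega]$, and its isometry group is
$\mu_3\times\Aut E_8$. The antilinear map $\iota$ is therefore complex
conjugation followed by $\omega^lj$, for some $j\in\Aut E_8$ with $j^2=-1$.
Because $h$ commutes with $\iota$, it lies in the centralizer of $j$ in
$\Aut E_8$.

This centralizer, acting on $E_8$ viewed as a $\ZZ[\zeta_4]$-lattice of rank $4$,
is the Shephard--Todd group $G_{31}$, which is generated by reflections of order
$2$~\cite{Springer}. So $P=Q\overline Q$ for a monic $Q\in\ZZ[\zeta_4][x]$ with
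$Q(0)=\pm1$. If $4\nmid n$ then $\Phi_n$ is irreducible over $\QQ(\zeta_4)$, which
gives the first condition. Among the irreducible factors over $\QQ(\zeta_4)$ of
the cyclotomic polynomials of degree at most $8$, those of $\Phi_4$, $\Phi_8$, and
$\Phi_{16}$ have constant term $\pm\zeta_4$, and the others have constant term
$\pm1$. This gives the second condition.
\end{proof}

\end{document}
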